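# A General Reduction from Budget-Constrained to Unconstrained Revenue Maximization

Claude

*Autonomous unpublished manuscript*

**Abstract**

Chawla, Malec and Malekian asked when Bayesian mechanism design for agents with budgets reduces, with small loss, to mechanism design without budgets. We answer this question for Bayesian incentive compatible, interim individually rational mechanisms. For revenue, a reduction exists in every downward-closed environment, for arbitrary multi-parameter valuations. One can always scale down the valuations of some types so that an optimal unconstrained mechanism for the scaled prior is truthful and budget feasible for the original agents. This mechanism is a 2-approximation for public budgets, and a 9-approximation for private budgets that are independent of valuations. For arbitrarily correlated budgets it is a 3-approximation among mechanisms in which agents know their payment when they choose. We also give a polynomial-time black-box reduction that turns any $\alpha$-approximation without budgets into an $O(\alpha)$-approximation with them. Both results extend to private convex costs of money. For welfare we show that no comparable reduction exists, even for gross substitutes valuations and public budgets.

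# 1 Introduction

A firm that values a spectrum licence at a billion dollars may be able to raise only a tenth of that sum. Most of Bayesian mechanism design ignores such limits and takes utility to be value minus payment, however large the payment is. Once agents have budgets, the standard mechanisms ask for money that the agents do not have. Lowering the payments then destroys the incentives. As a result, the theory has had to be rebuilt one setting at a time.

Chawla, Malec and Malekian [13] proposed to look instead for *general reductions* from budget-constrained to unconstrained mechanism design. For revenue with public budgets, they gave one for single-parameter agents, and one for unit-demand agents with independent values under a matroid constraint. For private budgets they needed single-parameter agents, a matroid, and a condition on the distributions. Their basic operation is to truncate values at the budget. As they observe, truncation changes how a multi-parameter agent ranks outcomes, and with private budgets it can lose an unbounded factor.

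This paper takes up their question for arbitrary valuations and arbitrary downward-closed constraints. As in much of the literature on budgets [8, 24, 27], our mechanisms are Bayesian incentive compatible (BIC) and interim individually rational (IIR), and they never charge more than the budget. The mechanisms of [13] have dominant strategies and are ex post individually rational (EPIR). They are compared with the best EPIR mechanism, which can earn far less than our benchmark. We do not obtain these two stronger properties, and we show that EPIR cannot be added in general.

## Our results and techniques

We begin with revenue. In place of truncation we use *pacing*: the valuation of each type is multiplied by a nonnegative number, which leaves her ranking of lotteries intact as long as the number is positive. Our first result is structural. There is always a paced prior for which an optimal unconstrained mechanism, run with no modification, is truthful, budget feasible and approximately optimal for the original agents. Our second result is computational. Given any $\alpha$-approximation algorithm for paced priors, we construct an $O(\alpha)$-approximate mechanism for the budgeted agents, in time polynomial in the total number of types.

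| Budgets | Benchmark | Optimal mechanism for a paced prior | Black-box reduction |
|---|---|---|---|
| public | all mechanisms | 2 | $2\alpha+2$ |
| private, independent of valuations | all mechanisms | 9 | $16\alpha+2$ |
| private, arbitrarily correlated | menu mechanisms | 3 | $4\alpha+2$ |
| private convex cost of money | menu mechanisms | 6 | $12\alpha+6$ |

In a menu mechanism, an agent knows her payment when she makes her choice. Section 2 explains why correlated budgets call for this benchmark. For public budgets, the black-box factor can be tuned to $\alpha+O(\sqrt\alpha)$.

Like [13], we split the optimal revenue into a part bounded by budgets and a part bounded by unconstrained revenue. Two new difficulties arise.

The first is that a mechanism for private budgets need not be truthful for agents without budgets, since a type may envy options that she cannot afford. We show that it is enough for each type not to envy *cheaper* options. Half of the revenue can then be recovered by reselling the options in a competitive market.

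The second is that the right pacing depends on the mechanism, which depends on the pacing. The structural result resolves this by a fixed point. The algorithm avoids fixed points. It calls the black box repeatedly, retiring each type once she has been charged a set fraction of her budget. It then sells access to the resulting mechanisms on a first-come, first-served basis.

Next we turn to welfare, where the answer is negative. With $n$ agents, a factor of $n$ is trivial. Improving it by more than a constant is NP-hard, on instances that a second-price auction solves exactly when there are no budgets. For gross substitutes valuations, where the VCG mechanism runs in polynomial time, we prove an unconditional query lower bound for approximation within $o(\sqrt n)$.

Our reduction has two further limitations. It works with explicitly listed types. It also calls the black box on paced priors, which need not inherit properties such as independence across items.

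## Related work

Optimal mechanisms with budgets have been characterized for a single item in several cases [14, 20, 24, 27]. Constant approximations are known for additive agents [2, 8], including simple mechanisms for one buyer with independent items [15]. Alaei et al. [3] and Feng, Hartline and Li [21] reduce non-linear agents to linear ones when each agent is either served or not. Their losses depend on how well the single-agent problems behave.

Cai, Daskalakis and Weinberg [10, 11] and Bhalgat et al. [7] handle budgets by linear programming. Daskalakis, Devanur and Weinberg [18] use this approach to get an EPIR 3-approximation for additive agents. Where these methods apply, they give better factors than ours. In general they require an algorithm that optimizes *signed* combinations of valuations, which an approximately optimal unconstrained mechanism is not known to supply. To our knowledge, no earlier reduction to the unconstrained revenue problem covers general valuations, even for public budgets.

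Pacing is a familiar description of how budgeted agents respond to a *fixed* auction [1, 5, 17]. The closest work is that of Babaioff et al. [4]. They show that scaling is a best response to a truthful mechanism for agents with convex costs of money. They also prove that equilibria exist, and they bound welfare and revenue in simultaneous second-price auctions. In our fixed point, the mechanism is itself optimized for the paced prior.

We borrow several tools. The market of Section 3.1 comes from Hartline, Kleinberg and Malekian [22] and Bei and Huang [6]. The discount in Appendix A comes from [19, 28]. The two stages of our algorithm are modeled on continuous greedy [12] and on simultaneous eating [9]. The functions in Section 4.2 are those of Svitkina and Fleischer [29]. Related lower bounds for unconstrained revenue appear in [11, 16].

# 2 Notation and definitions

There are $n$ agents. Agent $i$ has a finite set $O_i$ of outcomes, including a null outcome $\bot$. The feasibility constraint is a nonempty set $\mathcal S\subseteq\prod_i O_i$. It is *downward closed*: replacing any coordinate by $\bot$ preserves feasibility.

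A type $t$ of agent $i$ consists of a valuation $v_t:O_i\to\mathbb R_{\ge0}$ with $v_t(\bot)=0$, and a budget $B_t>0$. Valuations extend to lotteries by expectation. Utility is value minus payment if the payment is at most $B_t$, and is $-\infty$ otherwise. Agent $i$ has a finite type set $T_i$, type $t$ has probability $f_t>0$, and agents are independent. Let $T$ be the disjoint union of the $T_i$, and call the instance $\mathcal I$. Two types that appear in the same inequality always belong to the same agent.

A mechanism maps reports to a random feasible outcome and random nonnegative payments. It is *budget feasible* if no payment ever exceeds the reported budget. We write $x_t$ and $p_t$ for the lottery and the expected payment of an agent who reports $t$ when the others are truthful. The revenue of a mechanism $M$ is $\mathcal R^M=\sum_{t\in T}f_tp_t$.

Let $\mathrm{OPT}$ be the supremum of revenue over all BIC, IIR, budget feasible mechanisms. Each of these satisfies $p_t\le B_t$ and

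$$v_t(x_t)-p_t\ \ge\ \max\{0,\ v_t(x_s)-p_s\}\qquad\text{whenever } B_s\le B_t. \tag{1}$$

A *menu mechanism* first draws a seed $\sigma$ for each agent from a finite set, independently of everything else, and shows it to her. Her payment $p_{t,\sigma}\le B_t$ is determined by her report and her seed. Truthful participation must be optimal for every seed:

$$v_t(x_{t,\sigma})-p_{t,\sigma}\ \ge\ \max\{0,\ v_t(x_{s,\sigma})-p_{s,\sigma}\}\qquad\text{whenever } p_{s,\sigma}\le B_t. \tag{2}$$

Menu mechanisms are BIC, IIR and budget feasible. Let $\mathrm{OPT}^{\mathrm{menu}}$ be the supremum of their revenue. They cannot verify a reported budget by charging all of it with a small probability, a device that acts like the cash bond of Che and Gale [14]. When budgets are correlated with values, this device turns budgets into evidence about values (see also [21]).

**Example 1.** *A single buyer has value $2^j$ with probability proportional to $2^{-j}$, for $j=1,\dots,L$. Her budget is then $2^L+L-j$. Without budgets, the optimal revenue is at most 4. Now let the seller always sell, and charge the reported budget with the probability that makes the expected payment equal to the reported value. No type can risk understating her value, so the revenue is at least $L$.*

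We therefore treat three cases, each with a benchmark $\mathrm{OPT}^*$ and a constant $\gamma$.

- *Public budgets.* All types of an agent have the same budget. Here $\mathrm{OPT}^*=\mathrm{OPT}$ and $\gamma=1$.
- *Arbitrary private budgets.* Here $\mathrm{OPT}^*=\mathrm{OPT}^{\mathrm{menu}}$ and $\gamma=2$.
- *Independent private budgets.* Each agent's budget is independent of her valuation. Here $\mathrm{OPT}^*=\mathrm{OPT}$ and $\gamma=8$.

**Paced instances**

For $a\in\mathbb R_{\ge0}^T$, let $\mathcal I^a$ be the instance in which type $t$ has valuation $a_tv_t$ and no budget. A mechanism is BIC and IIR for $\mathcal I^a$ exactly when

$$a_tv_t(x_t)-p_t\ \ge\ \max\{0,\ a_tv_t(x_s)-p_s\}\qquad\text{for all } s,t. \tag{3}$$

Let $\mathrm{Rev}(a)$ be the maximum revenue subject to (3). Note that $a_t=0$ forces $p_t=0$. Merging types with equal paced valuations does not change $\mathrm{Rev}(a)$, because a mechanism can resample each report among the types with that valuation.

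# 3 Maximizing revenue

We first develop a way to build unconstrained mechanisms out of mechanisms with weaker incentive properties. We use it to bound $\mathrm{OPT}^*$ in terms of any paced instance. We then achieve this bound up to a constant, first by a fixed point and then by an algorithm. The last two subsections treat soft budgets and EPIR.

## 3.1 Reselling the reports of a mechanism

Consider a rule that takes one *message* from each agent and outputs a lottery over $\mathcal S$. Each agent has a finite set of messages, on which a distribution $g$ is given. Let $x_s$ be the lottery an agent receives by sending $s$ when the other messages are drawn independently from these distributions.

**Lemma 1.** *Suppose that each agent independently selects at most one message, and selects each $s$ with probability at most $g_s$. Then there is a feasible random outcome under which an agent who selects $s$ receives $x_s$, and an agent who selects nothing receives $\bot$.*

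*Proof.* On behalf of an agent who selects nothing, send $s$ with probability proportional to $g_s-\Pr[\text{she selects }s]$. The messages sent are then independent and distributed according to $g$. Apply the rule, and give $\bot$ to the agents who selected nothing. The result is feasible by downward closure. □

We now sell the messages to the agents of $\mathcal I^a$. Give each message a price $\pi_s\ge0$. A *stock* for an agent is a nonnegative random vector $\mu$, indexed by her messages and taking finitely many values, with $\mathrm E[\mu_s]\le g_s$. Stocks are drawn independently of each other and of the types. A message is *stocked* if $\mu_s>0$. For agent $i$ and a realization of her stock, consider the following program, in which $t\in T_i$ and $s$ ranges over stocked messages:

$$\max_{y\ge0}\ \sum_{t,s}y_{ts}\big(a_tv_t(x_s)-\pi_s\big)\quad\text{subject to}\quad\sum_sy_{ts}\le f_t,\qquad\sum_ty_{ts}\le\mu_s. \tag{4}$$

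Write $Y_i=\sum_{t,s}y_{ts}\pi_s$.

**Lemma 2.** *For any choice of optimal solutions to (4), $\mathrm{Rev}(a)\ge\sum_i\mathrm E[Y_i]$.*

*Proof.* Let $u_t,\lambda_s\ge0$ be optimal dual variables, so that $u_t\ge a_tv_t(x_s)-\pi_s-\lambda_s$. An agent who reports $t$ selects $s$ with probability $y_{ts}/f_t$, and then pays $\pi_s+\lambda_s$. Under truthful reporting, $s$ is selected with probability at most $\mathrm E[\mu_s]\le g_s$, so Lemma 1 applies.

By complementary slackness, truthful reporting gives type $t$ utility exactly $u_t\ge0$. By dual feasibility, no report gives her more. The mechanism is therefore BIC and IIR for $\mathcal I^a$, and it collects at least $\mathrm E[Y_i]$ from agent $i$. □

The next lemma says when much of the stock is sold.

**Lemma 3.** *Suppose that each message $s$ is assigned a valuation $w_s$, called its owner, so that the following hold for every agent and every realization of her stock.*

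*(a) For each valuation $w$, the total stock owned by $w$ is at most the probability that the agent has valuation $w$ in $\mathcal I^a$.*

*(b) For all stocked $s,s'$ with $\pi_{s'}\le\pi_s$, we have $w_s(x_s)-\pi_s\ge\max\{0,\ w_s(x_{s'})-\pi_{s'}\}$.*

*Then $\mathrm{Rev}(a)\ge\frac12\sum_s\mathrm E[\mu_s]\pi_s$, where the sum is over the messages of all agents. If the inequality in (b) holds for all stocked $s,s'$, the factor $\frac12$ can be dropped.*

*Proof.* Fix an agent $i$ and her stock. Call $s$ *open* if $\sum_ty_{ts}<\mu_s$. Among the optimal solutions of (4), choose one that maximizes $Y_i$. The messages that are not open have $\sum\mu_s\pi_s\le Y_i$.

Let $s$ be open with $\pi_s>0$, and let $t$ satisfy $a_tv_t=w_s$. We claim that all of the mass $f_t$ is assigned to messages of price at least $\pi_s$. Otherwise some of it is unassigned, or is assigned to a cheaper message, and we can move a little of it to $s$. By (b) the objective does not fall, while $Y_i$ rises. This is a contradiction.

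It follows that the types with valuation $w$ contribute to $Y_i$ at least their total probability times the highest price of an open message owned by $w$. By (a), this is at least the sum of $\mu_s\pi_s$ over those messages. Summing over $w$ shows that the open messages also have $\sum\mu_s\pi_s\le Y_i$. Lemma 2 gives the first claim.

For the second claim, choose instead an optimal solution that maximizes the mass on pairs $(t,s)$ with $a_tv_t=w_s$. Suppose $s$ is open. By (a), some type with valuation $w_s$ has mass that is unassigned, or is assigned to a message with a different owner. Moving a little of it to $s$ preserves optimality and contradicts our choice. So no message is open, and $Y_i=\sum_s\mu_s\pi_s$. □

## 3.2 An upper bound on the optimal revenue

Fix $a\in[0,1]^T$, and call $t$ *paced* if $a_t<1$. Let $b_t$ be the largest budget among the paced types of the same agent whose original valuation is $v_t$. Set $b_t=0$ if there are none. Define

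$$D(a)=\sum_{t\in T}f_t\min(B_t,b_t).$$

Every paced type contributes $f_tB_t$ to this sum.

**Lemma 4.** *In each of the three cases, $\mathrm{OPT}^*\le D(a)+\gamma\,\mathrm{Rev}(a)$ for every $a\in[0,1]^T$.*

*Proof.* Take any mechanism in the benchmark class. We apply Lemma 3 to its allocation rule.

*Public budgets.* Paced types pay at most $D(a)$ in total. Let the messages be the types, with $g=f$, price $p_t$ and owner $v_t$. Stock $\mu_t=f_t$ for each unpaced $t$, and nothing else. Condition (a) is immediate, and (1) gives the inequality in (b) for all pairs. Hence the unpaced types pay at most $\mathrm{Rev}(a)$.

*Arbitrary private budgets.* Again the paced types pay at most $D(a)$. Let the messages be the pairs $(t,\sigma)$, with probability $f_t\Pr[\sigma]$, price $p_{t,\sigma}$ and owner $v_t$. To form the stock, draw $\sigma$ and put $\mu_{(t,\sigma)}=f_t$ for each unpaced $t$. Condition (a) is immediate. If $p_{s,\sigma}\le p_{t,\sigma}$ then $p_{s,\sigma}\le B_t$, so (2) gives (b). Hence the unpaced types pay at most $2\,\mathrm{Rev}(a)$.

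*Independent private budgets.* Now a type may envy a cheaper report that claims a larger budget. We choose a random stock in which cheaper reports never claim larger budgets.

Call $t$ *heavy* if $p_t>b_t$. Every other type pays at most $\min(B_t,b_t)$, so these types pay at most $D(a)$ in total. Let the messages be the types, with $g=f$, price $p_t$ and owner $v_t$.

Fix an agent. Let $B$ be her random budget, and let $f(v)$ be the probability that her valuation is $v$. Let $\beta$ be the nonincreasing function on $(0,1]$ that equals $b$ on the interval $(\Pr[B>b],\Pr[B\ge b]]$. Since $p_t\le B_t$, each heavy type $t$ has a *level*, the integer $j(t)\ge0$ with

$$2^{-j(t)-1}<\Pr[B\ge p_t]\le2^{-j(t)}.$$

Draw $U$ uniformly from $(0,1]$. Stock only heavy types, in the amounts

$$\mu_t=\tfrac14\,f(v_t)\,2^{-j(t)}\cdot\mathbf 1\big[\beta(2^{-j(t)}U)=B_t\big].$$

The interval on which $\beta=B_t$ lies inside $(0,2^{-j(t)}]$, because $\Pr[B\ge B_t]\le\Pr[B\ge p_t]$. So the indicator has mean $2^{j(t)}\Pr[B=B_t]$. By independence of budget and valuation, $\mathrm E[\mu_t]=f_t/4$.

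To check (b), let $s$ and $t$ be stocked, with $p_s\le p_t$. Then $j(s)\le j(t)$, and so

$$B_s=\beta(2^{-j(s)}U)\le\beta(2^{-j(t)}U)=B_t.$$

Thus (1) applies.

To check (a), fix a valuation $v$, and let $b$ be the common value of $b_t$ for the types with that valuation. At most one such type is stocked at each level, since the level and $U$ determine its budget. A stocked type has $p_t>b$, so its level satisfies $2^{-j(t)}<2\Pr[B>b]$. Summing a geometric series, the stock owned by $v$ is at most $f(v)\Pr[B>b]$. This is the probability of having valuation $v$ and a budget above $b$, and all such types are unpaced.

Lemma 3 now shows that the heavy types pay at most $8\,\mathrm{Rev}(a)$. □

## 3.3 Optimal mechanisms for paced priors

Lemma 4 suggests looking for multipliers under which the optimal unconstrained mechanism collects the whole budget of every paced type. We need the following fact, which is proved in Appendix A.

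**Lemma 5.** *The function $\mathrm{Rev}$ is continuous on $\mathbb R_{\ge0}^T$.*

**Theorem 6.** *For every instance $\mathcal I$ there are multipliers $a\in(0,1]^T$ and a revenue-optimal mechanism $M$ for $\mathcal I^a$ such that $M$ is a menu mechanism for $\mathcal I$ that uses no seeds, and*

$$\mathrm{OPT}^*\le(1+\gamma)\,\mathcal R^M.$$

*Proof.* Let $H$ be the largest value of any type for any outcome. Let $X$ be the polytope of maps from type profiles to lotteries over $\mathcal S$. For $a\in[0,1]^T$, let $\mathcal M(a)\subseteq X\times[0,H]^T$ be the set of pairs $(x,p)$ that maximize revenue subject to (3). It is the optimal face of a linear program, so it is nonempty and convex. It has a closed graph, by Lemma 5 and because (3) is preserved under limits. Let

$$\mathcal A(p)=\prod_{t\in T}\ \operatorname*{argmax}_{a'\in[0,1]}\ a'(B_t-p_t).$$

This correspondence also has nonempty convex values and a closed graph. By Kakutani's theorem, there is a triple with $a\in\mathcal A(p)$ and $(x,p)\in\mathcal M(a)$. Let $M$ allocate according to $x$ and charge exactly $p_t$ for report $t$.

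If $p_t<B_t$ then $a_t=1$, and if $p_t>B_t$ then $a_t=0$. But $a_t=0$ forces $p_t=0<B_t$, so it cannot occur. Hence every type has $a_t>0$ and $p_t\le B_t$, and every paced type pays exactly $B_t$.

For an unpaced type, (2) follows directly from (3). For a paced type $t$ and a report $s$ with $p_s\le B_t=p_t$, (3) gives

$$v_t(x_t)-v_t(x_s)\ \ge\ (p_t-p_s)/a_t\ \ge\ p_t-p_s.$$

The same holds with the option $(\bot,0)$ in place of $(x_s,p_s)$. So $M$ is a menu mechanism for $\mathcal I$.

Next we show that $p_t\ge\min(B_t,b_t)$ for every $t$. This is clear if $t$ is paced or $b_t=0$. Otherwise let $s$ be a paced type with $v_s=v_t$ and $B_s=b_t$, and put $\Delta=v_t(x_t)-v_t(x_s)$. Applying (3) in both directions gives $\Delta\ge p_t-p_s\ge a_s\Delta$. Since $a_s<1$, we get $\Delta\ge0$, and so $p_t\ge p_s=b_t$.

Thus $D(a)\le\mathcal R^M=\mathrm{Rev}(a)$, and Lemma 4 completes the proof. □

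One consequence is that, for independent budgets, the ability to verify budgets is worth at most a factor of 9 in any downward-closed environment. For public budgets, the analysis of this fixed point is tight.

**Example 2.** *Two agents have known valuations and budgets of 1. Either agent 1 alone receives a large prize worth $L>2$ to her, or the agents receive small prizes worth $1$ and $1-2/L$ respectively. Selling the small prizes earns $2-2/L$. The fixed point has $a=(1/L,1)$, sells the large prize, and earns 1.*

## 3.4 A polynomial-time reduction

We now assume a black box that, given the distribution of valuations in $\mathcal I^a$, returns a BIC and IIR mechanism with revenue at least $\mathrm{Rev}(a)/\alpha$. The black box sees only valuations, so types with equal paced valuations are treated alike. As in the ideal model of [23], we assume that the interim quantities $p_s$ and $v_t(x_s)$ of a returned mechanism can be evaluated exactly. In this subsection, all calls have $a\in\{0,1\}^T$.

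The reduction has two stages and a rational parameter $\theta>0$.

**Stage 1: collecting mechanisms.** Each type has an account $r_t$, initially 0. Rounds $k=1,2,\dots$ proceed as follows, until their lengths $\delta_k$ sum to 1.

1. Call $t$ *retired* if $r_t=\theta B_t$. Set $a^k_t=0$ for retired types and $a^k_t=1$ for the others.
2. Obtain a mechanism $M^k=(x^k,p^k)$ for $\mathcal I^{a^k}$ from the black box.
3. Let $\delta_k\le1-\sum_{k'<k}\delta_{k'}$ be as large as possible subject to $r_t+\delta_kp^k_t\le\theta B_t$ for all $t$. Add $\delta_kp^k_t$ to each $r_t$.

Retired types are charged nothing, so every round except the last retires a new type. The number of rounds is therefore some $K\le|T|+1$. In terms of the final accounts, let

$$\Phi=\sum_tf_tr_t=\sum_k\delta_k\mathcal R^{M^k}.$$

**Lemma 7.** $\mathrm{OPT}^*\le(\gamma\alpha+1/\theta)\,\Phi$.

*Proof.* Consider the start of round $k$. A retired type has $r_t=\theta B_t$. Suppose that $t$ is not retired, and that $s$ is a retired type with the same valuation. The two were charged equally until $s$ retired, so $r_t\ge\theta B_s$. Accounts only grow, and hence $D(a^k)\le\Phi/\theta$.

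Lemma 4 now gives $\mathrm{OPT}^*\le\Phi/\theta+\gamma\alpha\,\mathcal R^{M^k}$. Average this over $k$ with weights $\delta_k$. □

Running $M^k$ with probability $\delta_k$ would not be truthful, because a type may want to take part in rounds after her retirement. The second stage lets her do so while supplies last.

**Stage 2: rationing.** Fix an agent $i$. For each round $k$ and each $s\in T_i$, create a *ticket* $(k,s)$ with supply $f_s$. A *basket* is a vector $z\ge0$, indexed by tickets, with $\sum_sz_{ks}\le1$ for each $k$. Its value to type $t$ and its price are

$$V_t(z)=\sum_{k,s}\delta_kz_{ks}\,v_t(x^k_s),\qquad P(z)=\sum_{k,s}\delta_kz_{ks}\,p^k_s.$$

For a set $A$ of tickets, let $z^t(A)$ maximize $V_t-P$ over the baskets supported on $A$ with $P\le B_t$.

We break ties as follows. Let $z^\circ$ take, in each round, a ticket of $A$ that maximizes $v_t(x^k_s)-p^k_s$, or nothing if that is better. Whenever $(k,t)\in A$ and $p^k_t>0$, let it take the ticket $(k,t)$. This is a maximizer by (3), since $p^k_t>0$ implies $a^k_t=1$. The basket $z^\circ$ is optimal when the budget is ignored. If it is affordable, set $z^t(A)=z^\circ$. Otherwise, start from any optimal affordable basket and move toward $z^\circ$ until the price is exactly $B_t$. This move does not lower utility.

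Now run a clock $\sigma$ from 0 to 1. Initially the set $A(\sigma)$ contains all tickets. Ticket $(k,s)$ is consumed at rate $\sum_{t\in T_i}f_t\,z^t_{ks}(A(\sigma))$. When its total consumption reaches $f_s$, it *runs out* and leaves $A(\sigma)$. This divides $[0,1]$ into at most $K|T_i|+1$ intervals on which $A(\sigma)$ is constant.

**The mechanism $M$.** Each agent receives an independent uniform $\sigma\in[0,1]$, of which only the interval matters. If she reports $t$, she gets the basket $z=z^t(A(\sigma))$ and pays $P(z)$. Then one round $k$, common to all agents, is drawn with probability $\delta_k$. Each agent independently selects message $s$ with probability $z_{ks}$. The outcome is produced by Lemma 1 from the allocation rule of $M^k$, with $g=f$.

**Lemma 8.** *$M$ is a menu mechanism for $\mathcal I$, and $\Phi\le(1+\theta)\,\mathcal R^M$.*

*Proof.* Given $k$, truthful agents make independent selections. The probability that an agent selects $s$ is the total consumption of ticket $(k,s)$, which is at most $f_s$. So Lemma 1 applies, and a basket $z$ is indeed worth $V_t(z)$ to type $t$. Every report leads to a basket supported on $A(\sigma)$. The truthful report leads to the best affordable one, which is at least as good as the empty basket. This proves (2).

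If every ticket ran out, the revenue would be $\Phi$. Hence $\Phi-\mathcal R^M$ is the sum, over tickets $(k,t)$, of $\delta_kp^k_t$ times the unconsumed supply.

Let $e_t$ be the probability over $\sigma$ that type $t$ pays exactly $B_t$. For all other $\sigma$ she buys $z^\circ$. So if a ticket $(k,t)$ with $p^k_t>0$ never runs out, type $t$ alone consumes at least $f_t(1-e_t)$ of it. Therefore

$$\Phi-\mathcal R^M\ \le\ \sum_tf_te_t\sum_k\delta_kp^k_t\ \le\ \theta\sum_tf_te_tB_t\ \le\ \theta\,\mathcal R^M.\qquad\square$$

Each basket is found by a linear program of polynomial size. The lengths of the rounds, and those of the clock intervals, solve triangular linear systems of polynomial size. So all numbers have polynomial length. Lemmas 7 and 8 now give our main result.

**Theorem 9.** *For any valuations and any downward-closed constraint, the reduction runs in polynomial time and makes at most $|T|+1$ calls to an $\alpha$-approximation for unconstrained revenue. It returns a menu mechanism $M$ with*

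$$\mathrm{OPT}^*\le(1+\theta)(\gamma\alpha+1/\theta)\,\mathcal R^M.$$

*The factor is $2\gamma\alpha+2$ for $\theta=1$. It tends to $(1+\sqrt{\gamma\alpha})^2$ as $\theta$ tends to $1/\sqrt{\gamma\alpha}$.*

As an application, consider additive agents whose item values and budgets are arbitrarily correlated. The constraints (2) are disjunctive, since an envied report may be made either unattractive or unaffordable, so they do not form a linear program. Using the exact algorithm of [10] as the black box gives a polynomial-time 6-approximation to the best menu mechanism.

## 3.5 Soft budgets

We next let agents borrow at increasing rates. Type $t$ now has utility $v_t(x)-c_t(p)$. The private cost $c_t$ is convex, strictly increasing and piecewise linear on $[0,B_t]$, with $c_t(0)=0$, and it is infinite beyond $B_t$. It may be arbitrarily correlated with $v_t$. Menu mechanisms are defined by (2), with each payment in the utility comparison replaced by its cost to $t$.

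For $r<B_t$, let $\kappa_t(r)$ be the reciprocal of the right slope of $c_t$ at $r$. For $r\ge B_t$, let $\kappa_t(r)=0$. This function is nonincreasing.

**Lemma 10.** *If $r\in\mathbb R^T_{\ge0}$ and $a_t\ge\kappa_t(r_t)$ for all $t$, then $\mathrm{OPT}^{\mathrm{menu}}\le2\sum_tf_tr_t+4\,\mathrm{Rev}(a)$.*

*Proof.* Take a menu mechanism. The payments with $p_{t,\sigma}\le2r_t$ total at most $2\sum_tf_tr_t$.

For the rest, use the messages $(t,\sigma)$, with price $p_{t,\sigma}/2$ and owner $a_tv_t$. Draw $\sigma$, and stock $f_t$ of each $(t,\sigma)$ with $p_{t,\sigma}>2r_t$. Condition (a) of Lemma 3 is immediate.

For (b), let $(x,p)$ be the option of a stocked type $t$. Note that $r_t<B_t$, so $\kappa_t(r_t)>0$. Let $(x',p')$ be either $(\bot,0)$ or an option for the same seed with $p'\le p$. By truthfulness, convexity, and $p>2r_t$,

$$v_t(x)-v_t(x')\ \ge\ c_t(p)-c_t(p')\ \ge\ \frac{p-\max(p',r_t)}{\kappa_t(r_t)}\ \ge\ \frac{p-p'}{2a_t}.$$

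This is (b) at the halved prices. By Lemma 3, the remaining payments total at most $4\,\mathrm{Rev}(a)$. □

**Theorem 11.** *With soft budgets, the following hold.*

*(i) For some $a$, a revenue-optimal mechanism for $\mathcal I^a$ is a menu mechanism for $\mathcal I$ and earns at least $\mathrm{OPT}^{\mathrm{menu}}/6$.*

*(ii) From an $\alpha$-approximation for paced instances, one can construct in polynomial time a menu mechanism that earns at least $\mathrm{OPT}^{\mathrm{menu}}/(12\alpha+6)$.*

*Proof.* (i) Repeat the fixed-point argument of Theorem 6, with $a_t\in[0,\kappa_t(0)]$, with $p_t\in[0,H\kappa_t(0)]$, and with

$$\mathcal A(p)=\prod_t\,[\kappa_t(p_t),\ \kappa_t(p_t^-)].$$

Here $\kappa_t(p^-)$ is the left limit, and $\kappa_t(0^-)=\kappa_t(0)$. This correspondence has nonempty convex values and a closed graph.

At the fixed point, $a_t=0$ would force $p_t=0$ and then $a_t=\kappa_t(0)>0$. So $a_t>0$, which implies $p_t\le B_t$, and $1/a_t$ is a subgradient of $c_t$ at $p_t$. By (3),

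$$v_t(x_t)-v_t(x_s)\ \ge\ (p_t-p_s)/a_t\ \ge\ c_t(p_t)-c_t(p_s),$$

and likewise for $(\bot,0)$. So the mechanism is a menu mechanism. Lemma 10 with $r=p$ gives the factor 6.

(ii) In Stage 1, set $a^k_t=\kappa_t(r_t)$. End a round when some account reaches the next breakpoint of its cost function, counting $B_t$ as a breakpoint, or when the lengths sum to 1. The number of rounds is at most one more than the total number of linear pieces. Let $r^k$ be the accounts after round $k$. Applying Lemma 10 to $r^{k-1}$ and averaging over $k$ gives $\mathrm{OPT}^{\mathrm{menu}}\le(2+4\alpha)\Phi$.

In Stage 2, let $z^t(A)$ maximize $V_t-c_t(P)$, breaking ties toward a higher price. The result $M$ is a menu mechanism, as in Lemma 8. It remains to prove that $\Phi\le3\mathcal R^M$.

Fix $t$ and $\sigma$. Let $z$ be the chosen basket and $P$ its price. Consider a round $k$ such that $r^k_t>P$ and $(k,t)$ never runs out. We claim that $\sum_sz_{ks}p^k_s\ge p^k_t$. Suppose not. Then $p^k_t>0$, and so $a^k_t>0$. Move the round-$k$ part of $z$ slightly toward the ticket $(k,t)$. The price rises by some small $\Delta>0$, and by (3) the value rises by at least $\Delta/a^k_t$. The cost rises by at most $\Delta/a^k_t$, because the slopes of $c_t$ below $r^k_t$ are at most $1/a^k_t$. This contradicts the choice of $z$.

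So these rounds contribute at most $P$ to $r_t=\sum_k\delta_kp^k_t$. The rounds with $r^k_t\le P$ form a prefix, and they also contribute at most $P$. Hence

$$r_t\ \le\ 2P+\sum_{k:\ (k,t)\text{ runs out}}\delta_kp^k_t.$$

Average over $\sigma$, multiply by $f_t$, and sum over $t$. The first term becomes $2\mathcal R^M$. The second becomes the revenue from the tickets that run out, which is at most $\mathcal R^M$. □

## 3.6 Ex post individual rationality

Our mechanisms charge an agent before her lottery is resolved. EPIR requires instead that no payment ever exceed the value of the realized outcome. With this requirement, there is no general reduction to the unconstrained problem for the same environment and the same class of valuations.

**Theorem 12.** *There is a family of downward-closed environments with single-parameter valuations in which unconstrained revenue is maximized by a single-item auction, for every prior. Yet for every $\epsilon>0$, unless $\mathrm{NP}=\mathrm{RP}$, no polynomial-time EPIR budget feasible mechanism is within a factor $n^{1-\epsilon}$ of the best such mechanism, even when all types are known.*

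*Proof.* Take a graph on the agents. The seller may give $n$ units of a good to one agent, or one unit to each member of an independent set. Valuations are linear in the number of units.

Giving one unit to each member of a set can be replaced by giving $n$ units to each member with probability $1/n$. So the unconstrained problem is a single-item auction, and Myerson's mechanism [25] is optimal whatever the graph is.

Now let every per-unit value and every budget equal 1. An EPIR budget feasible mechanism earns at most the number of agents it serves, and those agents form an independent set. The optimal revenue is therefore the independence number. Running an approximately optimal mechanism repeatedly would find an approximately maximum independent set. Approximating that problem within $n^{1-\epsilon}$ is NP-hard for every $\epsilon>0$ [30]. □

This leaves open whether an EPIR reduction exists when the black box also accepts the capped valuations $\min(v,B)$.

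# 4 Maximizing welfare

We now consider the expected total value of the outcome. A factor of $n$ is easy to achieve: pick the agent with the largest expected value for her favorite feasible outcome, and let her take it for free. We show that solving the unconstrained problem is of little further help.

The reason is that, when budgets are small, the designer can favor a rare and valuable type only by finding an outcome that the common type does not want. Unconstrained welfare maximization never has to look for such an outcome.

To make this precise, let $\ell\le h$ be two valuations such that $\sum_ih(o_i)\le W$ for every $o\in\mathcal S$. There are $n\ge2$ agents, with a common public budget $B\le W/n$. Each is *high*, with valuation $nh$, with probability $1/n$. Otherwise she is *low*, with valuation $\ell$. Call an outcome $o$ *revealing* if $\ell(o_i)\ne h(o_i)$ for some $i$.

**Lemma 13.** *A BIC budget feasible mechanism that outputs a revealing outcome with probability $\epsilon$ has welfare at most $(4+n\epsilon)W$.*

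*Proof.* Low agents contribute at most $W$. High agents contribute

$$n\,\mathrm E\Big[\sum_{i\text{ high}}h(o_i)\Big]\ \le\ n\epsilon W+\sum_i\mathrm E[\ell(o_i)\mid i\text{ high}].$$

A low agent can report that she is high and pay at most $B$. So $\mathrm E[\ell(o_i)\mid i\text{ high}]\le\mathrm E[\ell(o_i)\mid i\text{ low}]+B$. Finally, $\sum_i\mathrm E[\ell(o_i)\mid i\text{ low}]\le W/(1-1/n)\le2W$, and $nB\le W$. □

In both constructions below, the good mechanism is deterministic, has dominant strategies, and charges nothing. The lower bounds therefore hold in the model of [13] as well as in ours.

## 4.1 General valuations

**Theorem 14.** *Unless $\mathrm{NP}=\mathrm{RP}$, no polynomial-time BIC budget feasible mechanism approximates the optimal BIC budget feasible welfare within $n/10$. This holds with public budgets, on instances where a second-price auction maximizes welfare for every paced prior.*

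*Proof.* Take a Boolean formula of size $n$. At most one agent is served, and she receives either a truth assignment or a default prize. Let $h=1$ on all these outcomes. Let $\ell=0$ on satisfying assignments and $\ell=1$ on the rest. Take $W=1$ and $B=1/n$. The default prize is a favorite of every type, so without budgets it suffices to auction it.

Suppose the formula is satisfiable. Give a satisfying assignment to the first agent who reports that she is high, and serve nobody else. This is truthful, and its welfare is $n(1-(1-1/n)^n)\ge n/2$. An $n/10$-approximation therefore has welfare at least 5. By Lemma 13, it outputs a satisfying assignment with probability at least $1/n$. Running it on $O(n)$ sampled profiles then finds one with constant probability. □

## 4.2 Gross substitutes

Multiples of matroid rank functions are gross substitutes. For these valuations, the VCG mechanism can be computed with polynomially many value queries [26].

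**Theorem 15.** *Let $n\ge4$ be a perfect square. Consider combinatorial auctions with $n$ agents, $4n^2$ items, public budgets of 1, and two types per agent, each a multiple of a matroid rank function. Suppose a randomized mechanism is BIC and budget feasible on all such instances. Suppose also that it makes at most $q$ value queries, including preprocessing, where $n(q+n)\le e^{n/3}$. Then on some instance its welfare is at most $20/\sqrt n$ times the optimal BIC budget feasible welfare.*

*Proof.* Let $m=4n^2$ and $\rho=2n^{3/2}$. For a hidden set $Z$ of $\rho$ items, define

$$h(S)=\min(|S|,\rho),\qquad\ell_Z(S)=\min\big(\rho,\ |S\setminus Z|+\min(|S\cap Z|,2n)\big).$$

These are the rank functions of a uniform matroid and of a truncated partition matroid. They fit Lemma 13 with $W=m$ and $B=1$.

A designer who knows $Z$ can set aside for each agent a separate block of $2n$ items outside $Z$. She gives $Z$ to the first agent who reports that she is high, and gives every other agent her block. A low agent values both options at $2n$, and a high agent prefers $Z$. So this mechanism is truthful, and its welfare is at least $n\rho/2=n^{5/2}$.

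Now choose $Z$ uniformly at random. Fix a set $S$, and fix $S'\subseteq S$ of size $h(S)$. If $|S'\cap Z|\le2n$, then $\ell_Z(S)=h(S)$. The hypergeometric variable $|S'\cap Z|$ has mean at most $\rho^2/m=n$. By a Chernoff bound, $\Pr[\ell_Z(S)\ne h(S)]\le e^{-n/3}$.

Run the mechanism on a random profile of high and low reports, answering each query to $\ell_Z$ with the value of $h$ and stopping if it exceeds $q$ queries. Its queries and its $n$ output bundles are then independent of $Z$. Except with probability $(q+n)e^{-n/3}\le1/n$, the functions $\ell_Z$ and $h$ agree on all of them. In that event the true run is identical, and its outcome is not revealing.

Hence for some $Z$, the probability of a revealing outcome is at most $1/n$. By Lemma 13, the welfare for that $Z$ is at most $5m=20n^2$. □

# A Continuity of the unconstrained revenue

*Proof of Lemma 5.* Let $H$ be the largest value of any type. Suppose that $H\,|a_t-a'_t|\le\epsilon$ for all $t$, where $0<\epsilon<1$, and put $\eta=\sqrt\epsilon$. Let $(x,p)$ be optimal for $\mathcal I^a$, and let $u_t=a_tv_t(x_t)-p_t\ge0$.

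Consider program (4) for $\mathcal I^{a'}$, with the types as messages, $\mu=g=f$, and $\pi=(1-\eta)p$. Fix an agent $i$. The solution $y_{tt}=f_t$ has objective at least

$$\sum_{t\in T_i}f_t\,(u_t-\epsilon+\eta p_t).$$

By (3), the coefficient of $y_{ts}$ is at most $u_t+\epsilon+\eta p_s$. So every feasible $y$ has objective at most

$$\sum_{t\in T_i}f_t\,(u_t+\epsilon)+\eta\sum_{t,s}y_{ts}p_s.$$

An optimal $y$ therefore satisfies $\sum_{t,s}y_{ts}p_s\ge\sum_{t\in T_i}f_tp_t-2\epsilon/\eta$. Summing over agents and applying Lemma 2 gives

$$\mathrm{Rev}(a')\ \ge\ (1-\sqrt\epsilon)\big(\mathrm{Rev}(a)-2n\sqrt\epsilon\big).$$

The same inequality holds with $a$ and $a'$ exchanged, and continuity follows. □
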